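# The least interaction energy of implicit hypersurfaces and the transport of charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 1-form of potentials, divided by a Hölder norm, generates a closed current $J_s$. Kiehn observed that for the Euclidean norm the interaction density $A\wedge J_s$ is the adjoint curvature of the associated hyperplane field. This article determines exactly how much of that density is forced by given charges and boundary values. On a convex domain of dimension $N\ge3$, for every positive norm, the infimum of $\int|A\wedge J_s|$ is an explicit integral over affine hyperplanes. For point charges it is the sliced Wasserstein distance between the positive and the negative charges. The formula fails for $N=2$.

## 1 Introduction

### 1.1 An overview

Let $A_0$ be a 1-form on a domain in $\mathbb R^N$, identified with its vector of coefficients. Let $\lambda$ be homogeneous of degree one, and positive and $C^1$ away from the origin. The Hölder norms $(\sum c_k|y_k|^p)^{1/p}$ with $c_k>0$ and $p>1$ are examples. With $\Omega$ the volume form and adj the transposed matrix of cofactors, put
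$$A=A_0/\lambda(A_0),\qquad J_s=i\big(\operatorname{adj}(DA)\,A\big)\Omega .$$
The main result of Kiehn [1] is that $J_s$ is closed and that, for the Euclidean norm, $A\wedge J_s=K\Omega$, where $K=\operatorname{tr}\operatorname{adj}DA$ is the adjoint curvature. He proposed on this basis that charge originates in curvature. A pointwise identity does not say how much curvature a given charge requires. That question is answered here.

Fix the following data:

- a bounded convex open set $U$ with smooth boundary;
- a finite, possibly empty, set $S=\{a_i\}\subset U$ with integers $d_i$;
- a smooth map $g:\partial U\to\mathbb S=S^{N-1}$ of degree $\sum d_i$.

A smooth potential $A_0$ on $\bar U$ is *admissible* if it vanishes exactly on $S$, has index $d_i$ at $a_i$, and has direction $A_0/|A_0|=g$ on $\partial U$. No integrability condition is imposed. The zeros are the sources of $J_s$.

For a regular value $v$ of $g$, let $\epsilon_y=\pm1$ be the local degree of $g$ at $y\in g^{-1}(v)$. Define
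$$\mu_v=\sum_{g(y)=v}\epsilon_y\delta_y-\sum_i d_i\delta_{a_i},\qquad m(v,t)=\mu_v\{x: v\cdot x>t\},\qquad W(v)=\int_{\mathbb R}|m(v,t)|\,dt .$$
The measure $\mu_v$ has total mass zero. By the usual formula for transport on a line, $W(v)$ is the least value of $\sum|v\cdot(p-q)|$ over all pairings of its positive unit atoms $p$ with its negative unit atoms $q$.

**Theorem 1.** *If $N\ge3$, then*
$$\inf_{A_0\ \mathrm{admissible}}\int_U|A\wedge J_s|\;=\;\mathcal L:=\int_{\mathbb S}\lambda(v)^{-N-1}\,W(v)\,dv. \tag{1}$$
*For $N=2$ the infimum is at least $\mathcal L$, and can be strictly larger.*

Suppose that $g$ is constant and $\lambda$ is Euclidean. Then (1) reads
$$\inf\int|K|\,dx=\int_{\mathbb S}W_1\Big(\sum d_i^+\delta_{v\cdot a_i},\ \sum d_i^-\delta_{v\cdot a_i}\Big)\,dv, \tag{2}$$
where $W_1$ is the Wasserstein distance on the line. Up to normalization, the right side is the sliced Wasserstein distance [2].

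Section 2 extends the pointwise identity and proves the lower bound. Section 3 constructs potentials that approach the bound. Section 4 gives examples, including the counterexample in the plane.

### 1.2 Some topological and geometrical background

#### 1.2.1 Counting tangent planes

The curvature $K$ of a unit vector field was studied well before [1]. Aminov [3] wrote it as a divergence in three dimensions and derived integral formulas that detect singular points. Brito, Langevin and Rosenberg [4] computed signed curvature integrals of foliations of closed space forms. Their exchange theorem expresses total absolute curvature as a count of tangent hyperplanes. Langevin and Levitt [5] and Langevin and Possani [6] used such counts to bound the total curvature of a foliation from below in terms of boundary data.

The lower bound in (1) is an inequality of this kind, and its method is theirs. The new statement is that, for hyperplane fields with $N\ge3$, the bound is the exact infimum for all data.

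#### 1.2.2 Connecting charges

Brezis, Coron and Lieb [7] showed that the least Dirichlet energy of a unit field in $\mathbb R^3$ with given defects is $8\pi$ times the length of a shortest pairing of the defects. Almgren, Browder and Lieb [8] gave a proof by the coarea formula. Their idea of concentrating the field near curves is used below. There a single pairing serves all values of the field. In (1), different values $v$ need different pairings, and one field must realize all of them at once.

#### 1.2.3 Homotopy and homology

White [9] proved that, in dimension at least three, minimizing mapping area in a homotopy class reduces to a homological problem. Up to sign, $K$ is the Jacobian of the map that sends a point to its hyperplane. White's theorem does not give (1), because a competitor here must send each point to a hyperplane passing through that point.

For $N=3$ the construction also meets a non-abelian obstruction. Related free-group effects occur in the crossing of defects [10] and in energy bounds for sphere-valued maps [11]. Section 3.4 shows that for the present energy the obstruction can be removed at arbitrarily small cost.

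## 2 Implicit hypersurfaces

### 2.1 The normal field and its current

Put $n=A_0/|A_0|$, $\mathbf J=\operatorname{adj}(Dn)\,n$ and $w(v)=\lambda(v)^{-N-1}$. Let $\omega$ be the volume form of $\mathbb S$.

Cramer's rule gives $M^*(i(y)\Omega)=i(\operatorname{adj}(M)y)\Omega$ for every matrix $M$. Thus $J_s$ is the pullback by $A$ of the form $i(y)\Omega=|y|^N(y/|y|)^*\omega$. Since $|A|=1/\lambda(n)$,
$$J_s=\lambda(n)^{-N}n^*\omega,\qquad n^*\omega=i(\mathbf J)\Omega .$$
In an orthonormal basis with last vector $n(x)$, the last row of $Dn$ vanishes. Only the last column of $\operatorname{adj}Dn$ can then be nonzero, so $n\cdot\mathbf J=\operatorname{tr}\operatorname{adj}Dn=:K$. Kiehn's identity therefore extends to every $\lambda$ as
$$A\wedge J_s=w(n)\,K\,\Omega. \tag{3}$$

Write $E(n)=\int_U w(n)|K|\,dx$. The vector $\mathbf J$ is tangent to the fibres $n^{-1}(v)$, and its length is the Jacobian in the coarea formula. Orient the fibres by $\tau=\mathbf J/|\mathbf J|$. For locally Lipschitz $n$,
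$$E(n)=\int_{\mathbb S}w(v)V(v)\,dv,\quad V(v)=\int_{n^{-1}(v)}|v\cdot\tau|\,ds,\qquad \int_U|\mathbf J|\,dx=\int_{\mathbb S}\operatorname{length}\big(n^{-1}(v)\big)\,dv. \tag{4}$$
In particular, a region on which $n$ takes values in a null set carries no energy.

### 2.2 The interaction energy and the charges

**Proposition 2.** *Let $N\ge2$ and let $A_0$ be admissible. Then $V(v)\ge W(v)$ for almost every $v$, so $E(n)\ge\mathcal L$. If $E(n)<\infty$, then for every bounded Borel function $\psi$,*
$$\int_U\psi(n,\,n\cdot x)\,A\wedge J_s=\int_{\mathbb S}\int_{\mathbb R}\psi(v,t)\,w(v)\,m(v,t)\,dt\,dv .$$

*Proof.* Take radii $r_k\to0$. By Sard's theorem, almost every $v$ is a regular value of $n$, of $g$, and of the restrictions of $n$ to the spheres $|x-a_i|=r_k$.

Outside the balls of radius $r_k$, the fibre over $v$ is a compact oriented 1-manifold. It ends at each $y\in g^{-1}(v)$ with sign $\epsilon_y$, and it leaves the sphere about $a_i$ a net number $d_i$ of times. For almost every $t$, the hyperplane $v\cdot x=t$ is transverse to the fibre and misses the balls when $k$ is large. The net number of upward crossings of that hyperplane is then $m(v,t)$.

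Apply the one-dimensional area formula to the function $v\cdot x$ on the fibre. The unsigned count gives $V(v)\ge W(v)$. The signed count, with (3) and the coarea formula, gives the identity. ∎

## 3 Potentials of nearly least energy

Assume $N\ge3$. Constants $C$ depend only on the data and on $\lambda$. For $Q\subset\mathbb S$ and a vector $\xi$, write
$$|Q|=\int_Qw\,dv,\qquad |Q|_\xi=\int_Qw(v)\,|v\cdot\xi|\,dv .$$

The sphere will be divided into cells. The fibres over each cell will be placed near an optimal pairing for that cell. Elsewhere $n$ will take values in the cell boundaries.

### 3.1 Auxiliary singular points

**Lemma 3.** *Let $Z\supset S$ be a finite subset of $U$. Let $n:\bar U\setminus Z\to\mathbb S$ be locally Lipschitz, smooth near $\partial U$, and equal to $g$ on $\partial U$. Suppose that $\int|\mathbf J|<\infty$, and that $n$ has degree $d_i$ at $a_i$ and degree zero at the other points of $Z$. Then the infimum in (1) is at most $E(n)$.*

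*Proof.* Since $\mathbf J$ is integrable, each $z\in Z$ has arbitrarily small radii $r$ for which $r\int_{\partial B_r(z)}|\mathbf J|$ is arbitrarily small. Replace $n$ in $B_r(z)$ by the radial extension of its boundary values. The new fibres are radii, so by (4) this quantity bounds the new integral of $|\mathbf J|$ over the ball.

If $z\notin S$, the boundary map has degree zero and extends to a Lipschitz map of a ball. Insert a rescaled copy of the extension in $B_{r'}(z)$, with $r'\ll r$. By scaling, its energy is $O(r')$.

The resulting map satisfies $|Dn|=O(1+1/\operatorname{dist}(x,S))$. Choose $h\ge0$ smooth on $\bar U\setminus S$, equal to $|x-a_i|$ near $a_i$, zero near $\partial U$, and positive wherever $n$ is not smooth. Mollify at radius $\theta h(x)$ and normalize.

As $\theta\to0$, the maps converge uniformly, and their derivatives converge almost everywhere with a uniform bound of the same form. Since $|x|^{1-N}$ is locally integrable, the energies converge. The mollified maps are homogeneous of degree zero near each $a_i$. Multiplying by a smooth function that is positive off $S$ and equals $e^{-1/|x-a_i|}$ near $a_i$ gives admissible potentials. ∎

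### 3.2 The boundary layer and the pairings

Assume $0\in U$, and let $\pi$ be radial projection onto $\partial U$. Take $\delta>0$ small, with $1/\delta$ an integer and $S\subset(1-3\delta)U$.

Identify $\mathbb S$ radially with the boundary of $[-1,1]^N$, and cut the facets into cubes $Q_j$ of side $\delta$. These cells are convex spherical polytopes, and the decomposition is invariant under $v\mapsto-v$. Put $\Sigma=\bigcup\partial Q_j$.

Choose a regular value $v_j$ of $g$ in the interior of each $Q_j$. In the affine coordinates of the cube, let $\ell_j$ be the gauge function of $Q_j-v_j$, and set
$$\rho_s(v)=v_j+\frac{v-v_j}{\max\{s,\ell_j(v-v_j)\}},\qquad v\in Q_j,\quad 0\le s\le1 .$$
Then $\rho_1$ is the identity, every $\rho_s$ fixes $\Sigma$, and $\rho_0$ retracts $\mathbb S\setminus\{v_j\}_j$ onto $\Sigma$.

Put $U'=(1-2\delta)U$. On the layer $\bar U\setminus U'$ define
$$n\big((1-2\delta+\delta s)y\big)=\rho_{\min(s,1)}(g(y)),\qquad y\in\partial U,\quad 0\le s\le2. \tag{5}$$
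For $y\in g^{-1}(v_j)$ write $y'=(1-2\delta)y$ and $y''=(1-3\delta)y$. The map (5) is locally Lipschitz except at the finitely many points $y'$.

Next take an optimal pairing for $W(v_j)$, and replace each boundary point $y$ in it by $y''$. Join each pair by a segment from the negative to the positive point, and add the segments $\epsilon_y[y'',y']$. This gives an integer 1-chain $\Gamma_j$ with
$$\partial\Gamma_j=\sum_{g(y)=v_j}\epsilon_y\delta_{y'}-\sum_id_i\delta_{a_i}.$$
Let $c_j$ be the sum of $|Q_j|_{q-p}$ over these segments $[p,q]$. With $M(v)=\#g^{-1}(v)+\sum|d_i|$, which is integrable by the area formula,
$$c_j\le|Q_j|\big(W(v_j)+C\delta M(v_j)\big). \tag{6}$$

**Lemma 4.** *The $v_j$ can be chosen so that $\mathbf J$ is integrable on the layer and*
$$E_{\rm layer}+\sum_jc_j\le\mathcal L+C\delta .$$

*Proof.* We average over the centres, as in the deformation theorem of Federer and Fleming [12]. Choose the $v_j$ independently, with law $w\,dv/|Q_j|$ on $Q_j$. Almost surely they are interior regular values. The right sides of (6) have total expectation at most $\mathcal L+C\delta$.

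The part $s\ge1$ of the layer contributes at most $C\delta$ to $\int|\mathbf J|$. For $s<1$, the map (5) takes values in $\Sigma$ unless $y$ belongs to
$$Y_s=g^{-1}\Big(\bigcup_j\big(v_j+s(Q_j-v_j)\big)\Big).$$
On that set, differentiation gives $|Dn|\le C/s$ almost everywhere. Hence
$$\int_{\rm layer}|\mathbf J|\le C\delta+C\delta\int_0^1s^{1-N}\operatorname{area}(Y_s)\,ds .$$

Fix $y$ with $g(y)$ interior to $Q_j$. The event $y\in Y_s$ confines $v_j$ to a cube of side $s\delta/(1-s)$, so it has probability at most $Cs^{N-1}$. Points $y$ with $g(y)\in\Sigma$ almost surely lie in no $Y_s$. Therefore $\int_{\rm layer}|\mathbf J|$ has expectation at most $C\delta$. Some choice of centres does at least as well as the combined expectation. ∎

### 3.3 Graphs, meridians and walls

A *network* is a pair $(G,u)$ of the following kind. The graph $G\subset\bar U'$ is finite, has straight edges, and meets $\partial U'$ exactly at the points $y'$. The map $u:\bar U'\setminus G\to\Sigma$ equals $\rho_0\circ g\circ\pi$ on $\partial U'\setminus G$. Since $\Sigma$ is a finite polyhedron, all maps and homotopies into it can and will be taken locally Lipschitz.

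The *meridian* of an oriented edge $e=[p,q]$ is the free homotopy class of $u$ on the boundary of a small normal disc. The disc is oriented so that $e$ followed by the disc is positive.

A *filling* of $e$ is a Lipschitz map $\phi:D^{N-1}\to\mathbb S$ whose boundary values represent the meridian. It must send each of finitely many disjoint interior discs onto a convex spherical polytope by a bi-Lipschitz map, and send everything else into $\Sigma$. Its *cost* is the sum of $|Q|_{q-p}$ over these polytopes $Q$. Its *flux* at $v$ is the number of discs covering $v$, counted with orientation.

Write $\Gamma_j(e)$ for the coefficient of $e$ in $\Gamma_j$.

**Proposition 5.** *There is a network, containing all the $\Gamma_j$, whose edges have fillings of total cost at most $\sum c_j+\delta$, such that the filling of $e$ has flux $\Gamma_j(e)$ almost everywhere on $Q_j$. For $N=3$, finitely many geodesic arcs may be added to $\Sigma$.*

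The proof occupies this section and the next. It uses one operation.

**Walls.** Let $T\subset U'$ be a triangle that meets $G$ in one side or in its whole boundary. The set $T\setminus G$ is contractible. So a homotopy supported in a thin neighbourhood of it makes $u$ equal to a base point $*$ near $T\setminus G$.

Now let $R$ be $T$, or a triangle in a subdivision of $T$, and add the edges of the subdivision to $G$. Take a tubular neighbourhood $\operatorname{int}R\times D^{N-2}$ on which $u=*$, with radius shrinking to zero at $\partial R$. On every normal disc, replace $u$ by a fixed map $\gamma:(D^{N-2},\partial D^{N-2})\to(\Sigma,*)$. Call this a *wall with label* $\gamma$.

A meridian sphere of a side of $R$ crosses the wall once, and so acquires a factor $\gamma^{\pm1}$. All other meridians are unchanged.

**The homology of the meridians.** The set $\Sigma$ is the $(N-2)$-skeleton of a cell decomposition of $\mathbb S$. It is therefore $(N-3)$-connected, and $H_{N-2}(\Sigma)$ is generated by the classes $[\partial Q_j]$, with $\sum_j[\partial Q_j]=0$.

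Put $\Gamma_j^0=\sum_{g(y)=v_j}\epsilon_y[0,y']$ and $\Lambda=\sum d_i[0,a_i]$. Since $\deg g=\sum d_i$, the chain $\Gamma_j-\Gamma_j^0+\Lambda$ is a cycle. It is supported in $(1-3\delta)\bar U$. Its cone $T_j$ with vertex $0$ lies in the same convex set and has this cycle as boundary.

Triangulate the union of all these segments and cones, with $0$ and the points of $S$ among the vertices. Let $G$ be the 1-skeleton, and start from $u=\rho_0\circ g\circ\pi$. The homology classes of the meridians form a 1-chain with coefficients in $H_{N-2}(\Sigma)$, which is initially $\sum_j[\partial Q_j]\,\Gamma_j^0$.

On each oriented 2-simplex $R$, insert a wall of homology class $\sum_jT_j(R)[\partial Q_j]$. Choose its sign so that the meridian chain changes by this class times $\partial R$. The meridian chain becomes
$$\sum_j[\partial Q_j](\Gamma_j+\Lambda)=\sum_j[\partial Q_j]\,\Gamma_j. \tag{7}$$
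The meridians of the outer segments $[y'',y']$ have not changed.

Suppose $N\ge4$. Then $\Sigma$ is simply connected, and by the Hurewicz theorem homology determines the meridians. By (7), each edge $e$ has a filling with exactly $|\Gamma_j(e)|$ discs on $Q_j$, all with the sign of $\Gamma_j(e)$. The total cost is at most $\sum c_j$, since overlapping segments can only cancel. This proves Proposition 5 for $N\ge4$.

### 3.4 Three dimensions: removing commutators

Let $N=3$. Let $\Pi$ be the group of geodesic polygonal loops in $\mathbb S$ based at $*$, modulo backtracking. It is the direct limit of the fundamental groups of finite connected geodesic graphs. Any finite set of identities in $\Pi$ thus holds in $\pi_1(\Sigma)$ after adding arcs to $\Sigma$.

A *lasso* of a convex polygon follows a path to its boundary, goes once around it positively, and returns along the same path. Two elementary facts will be used.

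- If a polygon is cut into convex pieces, its lasso is a product of lassos of the pieces, in any prescribed order.
- A product of lassos and inverse lassos has a filling with one disc for each factor.

The group $\pi_1(\Sigma)$ of the original skeleton is generated by lassos $x_j$ of the cells, with $\prod_jx_j=1$. By (7), the meridian of $e$ has the form
$$\Big(\prod_jx_j^{\Gamma_j(e)}\Big)\,c,\qquad c\in[\pi_1\Sigma,\pi_1\Sigma]. \tag{8}$$
On the outer segments one can take $c=1$. It remains to remove $c$ from the other edges.

Fix a unit vector $\xi$. Say that $c\in\Pi$ is *removable at rate* $\kappa$ if the following holds. Let $e\subset U'$ be an edge of any network, parallel to $\xi$, with meridian $\gamma c'$, where $c'$ is conjugate to $c^{\pm1}$. Then the network can be modified near $e$ so that

- $e$ is subdivided into edges with meridian $\gamma$;
- the other old edges keep their meridians;
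- the new edges have fillings of zero flux, with total cost at most $\kappa\operatorname{length}(e)$.

Let $\|c\|\in[0,\infty]$ be the infimum of these rates. It is invariant under conjugation and inversion. Removing two factors in succession shows that $\|c_1c_2\|\le\|c_1\|+\|c_2\|$. Write $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$.

**Lemma 6.** *Let $\alpha$ and $\beta$ be lassos of convex polygons $Q$ and $B$.*

*(a) $\|[\alpha,\beta]\|\le4|Q|$.*

*(b) If $\eta$ is a unit vector with $v\cdot\eta\ge\sigma>0$ on $B$, then $\|[\alpha,\beta]\|\le4|Q|_\eta/\sigma$.*

*Proof.* Divide $e$ into equal pieces $[p,p']$ of small length $b$. On each piece we erect a triangle. The triangles are translates of one another and lie in one plane through $e$. Choose the plane to contain no edge adjacent to $e$, other than edges collinear with $e$. For small $b$ the triangles below meet $G$ only in their bases, and meet one another only at endpoints of the bases.

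The label of the wall next to the base is chosen to cancel $c'$. This may require conjugating or inverting all the labels on that triangle simultaneously, which does not affect the costs.

(a) Use an equilateral triangle with a single wall labelled $[\alpha,\beta]$. This element is $\alpha$ times a conjugate of $\alpha^{-1}$. Each of the two new sides therefore has a filling of zero flux and cost at most $2b|Q|$.

(b) Cut $B$ along the great circle $\xi^\perp$. The identity
$$[\alpha,\beta'\beta'']=[\alpha,\beta']\cdot\beta'[\alpha,\beta'']\beta'^{-1}$$
reduces the claim to the bound $2|Q|_\eta/\sigma$ when $v\cdot\xi$ has one sign on $B$. Reversing $\xi$ if necessary, assume $v\cdot\xi\le0$ on $B$.

The bound is continuous in $\eta$ and $\sigma$. After an arbitrarily small change of both, we may assume that $\xi$ and $\eta$ span a plane of the required kind. On $B$,
$$s(v):=-\frac{v\cdot\xi}{v\cdot\eta}\in[0,1/\sigma].$$
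For a large integer $L$, put $s_l=l/(L\sigma)$. Cut $B$ by great circles into the slices $B_l=\{s_{l-1}\le s(v)\le s_l\}$. Write $\beta=\beta_1\cdots\beta_L$, where $\beta_l$ is a lasso of $B_l$, or is $1$ if $B_l$ has empty interior.

With $p'=p+b\xi$, put $q_l=p'+bs_l\eta$, so that $q_0=p'$. Divide the triangle $pp'q_L$ into the fan of triangles $pq_{l-1}q_l$. On the $l$-th of them insert a wall with label
$$h_l=[\alpha,\ \beta_l\cdots\beta_L],\qquad 1\le l\le L,$$
and put $h_{L+1}=1$. The wall next to the base has label $h_1=[\alpha,\beta]$, as required. There are two kinds of new edge. Their meridians are stated up to conjugation and inversion.

The edge $[q_{l-1},q_l]$ has meridian $h_l$, which is $\alpha$ times a conjugate of $\alpha^{-1}$. It has a filling of zero flux and cost $2b|Q|_\eta/(L\sigma)$.

The edge $[p,q_l]$ has meridian
$$h_lh_{l+1}^{-1}=(\alpha\beta_l\alpha^{-1})\,(h_{l+1}\beta_l^{-1}h_{l+1}^{-1}).$$
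It has a filling of zero flux with two discs on $B_l$. For $v\in B_l$,
$$|v\cdot(q_l-p)|=b\,|s_l-s(v)|\,(v\cdot\eta)\le \frac{b}{L\sigma},$$
so this filling costs at most $2b|B_l|/(L\sigma)$.

The total cost per unit length of $e$ is at most $2|Q|_\eta/\sigma+2|B|/(L\sigma)$. Let $L\to\infty$. ∎

**Lemma 7.** *For the original skeleton $\Sigma$, every $c\in[\pi_1\Sigma,\pi_1\Sigma]$ has $\|c\|=0$.*

*Proof.* First let $Q=Q_i$ and $B=Q_j$, with $Q\ne\pm B$. Let $f(v)$ be the distance between the line $\mathbb Rv$ and the convex hull of $B$ in $\mathbb R^3$. It is positive for $v\notin B\cup(-B)$.

Fix $\sigma>0$ and cut $Q$ into convex pieces $Q'$ of diameter at most $\theta$. Then $[x_i,x_j]$ is a product of conjugates of elements $[\alpha',x_j]$, with one lasso $\alpha'$ for each piece.

Suppose that $Q'$ contains a point $v'$ with $f(v')\ge\sigma$. Separating the line from the convex hull gives a unit vector $\eta\perp v'$ with $v\cdot\eta\ge\sigma$ on $B$. Moreover $|Q'|_\eta\le\theta|Q'|$. Apply Lemma 6(b) to these pieces and Lemma 6(a) to the others. This gives
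$$\|[x_i,x_j]\|\le\frac{4\theta}{\sigma}|Q|+4\,\big|\{v\in Q:f(v)<\sigma\}\big| .$$
Let $\theta\to0$ and then $\sigma\to0$. The last set shrinks to $Q\cap(B\cup(-B))$, which is null. Hence $\|[x_i,x_j]\|=0$.

The elements of $\pi_1\Sigma$ with $\|c\|=0$ form a normal subgroup. In the quotient, $x_i$ commutes with every generator except possibly that of the antipodal cell. The relation $\prod x_j=1$ expresses that generator in terms of the others, so $x_i$ commutes with it too. The quotient is abelian. ∎

Apply Lemma 7 in turn to the finitely many edges with a nontrivial factor $c$ in (8), at total cost below $\delta$. The first factor in (8) has a filling with $|\Gamma_j(e)|$ discs on $Q_j$, and these fillings cost at most $\sum c_j$ altogether. The new edges have zero flux. This completes the proof of Proposition 5. ∎

### 3.5 Assembling the normal field

Take the network of Proposition 5. Surround each edge $e=[p,q]$ by the double cone with tips $p,q$ over a normal disc of radius $\theta$ at its midpoint. For small $\theta$, these cones meet only at vertices and lie in $U'$, except for the tips $y'$. A cone without its tips is a product $(0,1)\times D^{N-1}$.

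Define $n$ by (5) on the layer, and put $n=u$ in $U'$ outside the cones. In an inner cone of half the radius, let $n$ be the filling of $e$, independent of the first coordinate. Between the two cones, use a homotopy in $\Sigma$ from the boundary values of the filling to $u$. Such a homotopy exists because both represent the meridian.

The map $n$ is locally Lipschitz away from the vertices of $G$. For $v\notin\Sigma$, its fibre in $U'$ consists of one path for each filling disc that covers $v$. That path has two straight pieces and joins the ends of the edge through a point within $\theta$ of the midpoint. By (4) and Lemma 4, $\mathbf J$ is integrable and
$$E(n)\le E_{\rm layer}+\sum_jc_j+\delta+O(\theta)\le\mathcal L+C\delta+O(\theta).$$

It remains to check the degrees. At a vertex in $U'$, count the paths over a generic $v\in Q_j$. Their net outflow is minus the coefficient of the vertex in $\partial\Gamma_j$. This is $d_i$ at $a_i$ and zero elsewhere.

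At a vertex $y'$ with $g(y)=v_j$, count instead over a cell $Q_k\ne Q_j$. Near $y'$ the layer takes values only in $Q_j$, and $\partial\Gamma_k$ does not contain $y'$. The degree is zero.

Lemma 3 now applies. Let $\theta\to0$ and then $\delta\to0$. Together with Proposition 2, this proves (1). ∎

## 4 Examples

The norm is Euclidean throughout this section.

### 4.1 3D Example: a dipole and a quadrupole

Let $g$ be constant. For two opposite unit charges at $p$ and $q$, one has $W(v)=|v\cdot(p-q)|$. The least total curvature is $2\pi|p-q|$.

Now place alternating unit charges at the corners of a square of side $a$ parallel to the first two axes. Then $W(v)=2a\min(|v_1|,|v_2|)$, and (2) gives
$$\inf\int|K|\,dx=(2-\sqrt2)\,4\pi a .$$
Two separate dipoles would require $4\pi a$. The infimum therefore cannot be obtained from any single pairing, in contrast with [7].

### 4.2 4D Example: a conserved charge crossing a domain

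Let $S$ be empty, so that $dJ_s=0$ everywhere. Let $g$ be constant outside two disjoint boundary discs of radius $r$ about $p$ and $q$. Suppose that it covers $S^3$ once on each disc, with opposite orientations. One unit of charge then enters near $p$ and leaves near $q$.

Here $W(v)=|v\cdot(p-q)|+O(r)$, and $\int_{S^3}|v_1|\,dv=8\pi/3$. Hence
$$\inf\int_U|A\wedge J_s|=\frac{8\pi}{3}\,|p-q|+O(r).$$
The least interaction energy is proportional to the Euclidean length of the straight world line, up to the size of the source.

### 4.3 2D Example: failure of the formula

Let $U$ be the disc of radius $2$ about the origin, with $g$ constant. Put charge $+1$ at $\pm p$ and charge $-1$ at $\pm q$, where $p=(1,0)$ and $q=(0,1)$. We show that every admissible field has $E(n)\ge\mathcal L+1/50$.

For $|\theta-\pi/4|<1/50$, let $v_k$ be the unit vector of angle $\theta+k\pi/2$, for $k=0,1,2,3$. Then
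$$\sum_kW(v_k)=8|\cos\theta-\sin\theta|<\tfrac12,\qquad \cos\theta,\ \sin\theta>0.69 .$$
By Proposition 2, it suffices to show that $V(v_k)\ge1$ for some $k$, for almost every such $\theta$.

Remove discs of radius $1/10$ about the four charges. For almost every $\theta$, each $v_k$ differs from $g$ and is a regular value of $n$ and of its restrictions to the four circles. Each circle contains an odd number of points with $n=v_k$.

Suppose that all $V(v_k)<1$. By the difference in heights, no arc over $\pm v_0$ joins a circle about $p$ or $q$ to a circle about $-p$ or $-q$. Likewise, no arc over $\pm v_1$ joins a circle about $p$ or $-q$ to a circle about $-p$ or $q$.

Let $Z_0$ consist of the arcs over $\pm v_0$ with ends on the circles about $p$ and $q$. Let $Z_1$ consist of the arcs over $\pm v_1$ with ends on the circles about $p$ and $-q$. Each has an even number of ends on each of its two circles, so it can be closed inside those discs to a cycle mod 2. The two cycles can meet only in the disc about $p$.

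In that disc, close $Z_1$ by radii. Close $Z_0$ along the arcs of the circle where $n\cdot v_1>0$, pushed slightly inward. The cycles then cross once for each point of the circle with $n=v_1$, which is an odd number of times. Two cycles in the plane cannot do this. The contradiction proves the claim and the last assertion of Theorem 1. ∎

## 5 Summary

Kiehn's identity equates the interaction density with a curvature at each point. Theorem 1 gives the exact least total amount of that density compatible with given charges and boundary directions, for every positive norm and every $N\ge3$. The algebraic count $m(v,t)$ of tangencies is the only obstruction to making it small. In the plane there is a further obstruction.

The theorem concerns the infimum, and does not assert that it is attained. It does not cover indefinite norms or nonconvex domains. The fields constructed need not satisfy the Frobenius condition, so the corresponding infimum over foliations is not determined here.
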